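\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\brac}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the $1/N$ rate for observables of the\\
Marcus--Lushnikov process with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baudelet and Catellier recently proved that, for the kernel
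$x^{-\alpha}+y^{-\alpha}$, the Marcus--Lushnikov process with $N$ particles
approximates the Smoluchowski equation with a weak error of order $N^{-1}$.
We give a short proof of their theorem, for both deterministic and
independent initial masses. On test functions, the linearized equation is a
bounded perturbation of a killing term, so one convergent series solves it.
This yields a Taylor estimate for the flow, which we apply once for each
sampled particle and once for each coagulation. No exponential moments are
needed. For independent initial masses no Wasserstein distance is needed
either, and a negative moment of order $4\alpha$ replaces the one of order
$(7+\varepsilon)\alpha$.
\end{abstract}

\section{Introduction}

The \emph{Smoluchowski coagulation equation} (SCE) governs the distribution
$\mu_t$ of the masses of clusters that merge in pairs. With the notation
$\Delta f(x,y)=f(x+y)-f(x)-f(y)$, it is
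\begin{equation}\label{eq:SCE}
  \mu_t=\mu+\int_0^tQ(\mu_s)\dd s,
  \qquad
  \brac{f,Q(\eta)}=\frac12\iint K(x,y)\,\Delta f(x,y)\,\eta(\dd x)\eta(\dd y).
\end{equation}
Its particle version is the \emph{Marcus--Lushnikov process} $M^N$, in which
every cluster carries weight $1/N$ and two clusters of masses $x,y$ merge at
rate $K(x,y)/N$. We consider the singular kernel
\[
  K(x,y)=x^{-\alpha}+y^{-\alpha},\qquad \alpha>0 .
\]

\paragraph{Context and objective.}
Baudelet and Catellier \cite{BC} showed that the singularity at the origin
does not spoil the weak error $N^{-1}$ known for regular kernels. They prove
that the SCE creates exponential moments in $x^{-\alpha}$, construct the
derivative of the flow by a cutoff procedure, and rescale both the flow and
its derivative by an unbounded exponential weight. They then compare the
rescaled objects for different initial data in Wasserstein-type distances,
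and conclude with rates for empirical measures. Our objective is to reach
their conclusions without these steps.

\paragraph{Main result.}
The precise statements are Theorems~\ref{thm:det} and~\ref{thm:iid}. They
contain the two main theorems of \cite{BC}.

\begin{theorem}[Informal statement]
Start $M^N$ from $N$ independent masses whose law $\mu$ satisfies
$\int x^{-4\alpha}\mu(\dd x)<\infty$. If the observable $F$ has a Lipschitz
derivative for a weighted total variation norm, then
\[
  \sup_{t\le T}\big|\EE F(M_t^N)-F(\mu_t)\big|\le\frac{C(T,F,\mu)}{N}.
\]
\end{theorem}

Two observations shorten the proof. First, when the linearized SCE is run
backward on test functions, its only unbounded part is multiplication by a
negative function, which can only decrease weighted supremum norms. The
error of linearization is then an explicit quadratic term, so two derivative
flows never have to be compared. Second, although $M^N_0$ is generally far
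from $\mu$ in total variation, one can pass from $\mu$ to $M_0^N$ in $N$
centered steps of size $1/N$ in that norm. Coagulations are also steps of
size $1/N$, so one Taylor estimate handles both sources of error.

\paragraph{Related work.}
The $N^{-1}$ rate for this kernel is due to \cite{BC}. We keep their
splitting into a dynamical and an initial error, and their device of summing
the dynamical remainders against the decrease of a moment. The comparison of
generators and the backward linearized equation were used by Kolokoltsov
\cite{Kol} to obtain the rate $N^{-1}$ for kernels of at most linear growth
that are bounded near the origin. For related expansions in other
mean-field models, see \cite{CST,Hey,MMW}. Our killing factor is a ratio of
the integrating factors of Norris \cite{Nor99}, which also appear in
\cite{BC}. Obtaining stability by linearizing around the midpoint of two
solutions is an idea from Norris's work on Kac's model \cite{Nor16}. The
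martingale that reveals the initial particles one at a time, in the manner
of Lindeberg, is taken from Jourdain and Tse \cite{JT}. Strong rates of
order $N^{-1/2}$ in Wasserstein-type distances were proved for other
homogeneous kernels by Cepeda and Fournier \cite{CF}. The only result on
coagulation that we use without proof is the well-posedness theory of
\cite{Nor99}.

\paragraph{Outline.}
Section~\ref{sec:results} contains the definitions and statements.
Section~\ref{sec:flow} proves the Taylor estimate in total variation.
Section~\ref{sec:wass} transfers it to Wasserstein norms, and is needed only
for Theorem~\ref{thm:det}. Section~\ref{sec:proofs} treats the particle
system.

\section{Definitions, assumptions, and main results}\label{sec:results}

\subsection{Notation}

Masses lie in $(0,\infty)$. We write $c$ for constants that depend on
$\alpha$ alone and may differ between occurrences. Put $a(x)=x^{-\alpha}$
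and $w=1+a$, so that
\begin{equation}\label{eq:basic}
  0\le K(x,y)\le w(x)w(y),\qquad 1\le w(x+y)\le\min\{w(x),w(y)\}.
\end{equation}

\subsection{Measure spaces and norms}

For a signed measure $\eta$, a Borel function $f$ and $p\ge0$, set
\[
  \|\eta\|_p=\brac{w^p,|\eta|},\qquad |f|_p=\sup |f|/w^p .
\]
Let $\MC_p$ be the Banach space of measures with $\|\eta\|_p<\infty$, and
$\MC_p^+$ its positive cone. The norm $\|\eta\|_p$ increases with $p$, and
H\"older's inequality gives
\begin{equation}\label{eq:holder}
  \|\eta\|_1\|\eta\|_2\le\|\eta\|_0\|\eta\|_3,\qquad
  \|\eta\|_3^2\le\|\eta\|_2\|\eta\|_4 .
\end{equation}

For $p,k\in\{1,2\}$ and $f\in C^{k-1}$ with $f^{(k-1)}$ locally Lipschitz,
let $|f|_{p,k}$ be the least $M$ such that
\[
  |f|\le Mw^p,\qquad
  |x^jf^{(j)}(x)|\le M\,a(x)w(x)^{p-1}\quad\text{a.e., for }1\le j\le k .
\]
Our Wasserstein norms are
$[\eta]_p=\sup\{\brac{f,\eta}:|f|_{p,1}\le1\}\le\|\eta\|_p$.

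These conventions differ from those of \cite{BC} only by constants. Their
moment $\brac{1+a^p,|\eta|}$ is equivalent to $\|\eta\|_p$. Their distance
$W_{\psi_p}(\mu,\nu)$ is the supremum of $\brac{f,\mu-\nu}$ over locally
Lipschitz $f$ with $|f|\le1+a^p$ and $|xf'|\le p\alpha\,a^p$. Hence
$W_{\psi_1}(\mu,\nu)$ is equivalent to $[\mu-\nu]_1$, and
\begin{equation}\label{eq:compare}
  [\mu-\nu]_1\le[\mu-\nu]_2\le c\big(W_{\psi_1}(\mu,\nu)+W_{\psi_2}(\mu,\nu)\big).
\end{equation}
For the last inequality, split a function with $|f|_{2,1}\le1$ into
$f_1(x)=f(\max\{x,1\})$ and $f_2=f-f_1$. Then $|f_1|\le4$, $|xf_1'|\le2a$,
$|f_2|\le8a^2$ and $|xf_2'|\le2a^2$.

\subsection{The Smoluchowski coagulation equation}

Call $\phi>0$ sublinear if $\phi(\ell x)\le\ell\phi(x)$ for all $\ell\ge1$.
Norris \cite[Theorem~2.1 and the discussion before it]{Nor99} proves the
following. Suppose that $K(x,y)\le\phi(x)\phi(y)$ with $\phi$ continuous,
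that $\phi$ and $\phi^2$ are sublinear, and that $\mu\ge0$ integrates $\phi$
and $\phi^2$. Then \eqref{eq:SCE} has a unique positive solution, defined
for all times, and its integral against any sublinear function is
non-increasing.

Every power $w^p$ is non-increasing, hence sublinear. Taking $\phi=w$, we
obtain a semigroup $\varphi_t(\mu)=\mu_t$ on $\MC_2^+$ with
\begin{equation}\label{eq:moments}
  \|\mu_t\|_p\le\|\mu\|_p\qquad(p\ge0).
\end{equation}
It is measurable in $(t,\mu)$, being constructed by Picard iterations and
monotone limits. For $\mu\in\MC_3^+$, the derivative of the flow is
\begin{equation}\label{eq:derivative}
  \delta\varphi_t(\mu;z)=\lim_{\varepsilon\downarrow0}
  \frac{\varphi_t(\mu+\varepsilon\delta_z)-\varphi_t(\mu)}{\varepsilon}.
\end{equation}
We show in Section~\ref{sec:flow} that this limit exists in $\MC_1$. A
continuous flat derivative, such as the one in \cite{BC}, necessarily
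coincides with it.

\subsection{The Marcus--Lushnikov process}

A \emph{configuration} is a measure $m=\frac1N\sum_{i=1}^n\delta_{x_i}$ with
$n\le N$. The process $M^N$ is the Markov chain on configurations with
generator
\[
  L^NG(m)=\sum_{i<j}\frac{K(x_i,x_j)}{N}\big(G(m+h_{ij})-G(m)\big),
  \qquad
  h_{ij}=\frac{\delta_{x_i+x_j}-\delta_{x_i}-\delta_{x_j}}{N}.
\]
From a given configuration it can reach only finitely many others. By
\eqref{eq:basic}, each $\|M^N_t\|_p$ is non-increasing in $t$.

\subsection{Main results}

\subsubsection*{Assumptions on \texorpdfstring{$F$}{F}}

An \emph{observable} is a measurable map $F:\MC_2^+\to\RR$ with a flat
derivative. By this we mean a jointly measurable function
$\delta F(\mu)(z)$ such that
\[
  F(\nu)-F(\mu)=\int_0^1\brac{\delta F(\mu+\theta(\nu-\mu)),\nu-\mu}\dd\theta
  \qquad(\mu,\nu\in\MC_2^+).
\]
We use one of two assumptions, each required for all $\mu,\nu\in\MC_2^+$:
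\begin{align}
  |\delta F(\mu)|_{1}&\le c_F(1+\|\mu\|_2),&
  |\delta F(\mu)-\delta F(\nu)|_{1}&\le c_F(1+\|\mu+\nu\|_2)\|\mu-\nu\|_1;
  \tag{A$_0$}\label{A0}\\
  |\delta F(\mu)|_{1,2}&\le c_F(1+\|\mu\|_2),&
  |\delta F(\mu)-\delta F(\nu)|_{1,1}&\le c_F(1+\|\mu+\nu\|_2)[\mu-\nu]_1 .
  \tag{A}\label{A}
\end{align}
Up to a factor $c$ in $c_F$, \eqref{A} is the list of five bounds in
\cite[Assumption~1]{BC}: three on $\delta F(\mu)$ and two on
$\delta F(\mu)-\delta F(\nu)$. It implies \eqref{A0}, which asks for no
regularity in $z$. Under \eqref{A0}, integration in $\theta$ gives
\begin{align}
  |F(\nu)-F(\mu)|&\le c_F(1+\|\mu+\nu\|_2)\|\nu-\mu\|_1,\label{eq:F1}\\
  |F(\nu)-F(\mu)-\brac{\delta F(\mu),\nu-\mu}|
  &\le c_F(1+\|\mu+\nu\|_2)\|\nu-\mu\|_1^2 .\label{eq:F2}
\end{align}
Under \eqref{A}, it gives \eqref{eq:F2} with $[\nu-\mu]_1$ in place of
$\|\nu-\mu\|_1$.

\subsubsection*{Statements}

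Fix $T>0$ and set
\begin{gather*}
  g_t^\mu(z)=\brac{\delta F(\mu_t),\delta\varphi_t(\mu;z)},\\
  C(T,\nu)=c\,(1+T)(1+\|\nu\|_2)(1+T\|\nu\|_3)\,e^{cT\|\nu\|_2}.
\end{gather*}
The value of $c$ inside $C(T,\nu)$ may also differ between occurrences.

\begin{theorem}[Deterministic initial masses]\label{thm:det}
Let $F$ satisfy \eqref{A}, let $\mu\in\MC_3^+$, and start $M^N$ from a
configuration $\mu^N$. For $t\le T$,
\begin{multline*}
  \big|\EE F(M^N_t)-F(\mu_t)-\brac{g_t^\mu,\mu^N-\mu}\big|\\
  \le c_F\Big(\frac{\|\mu^N\|_3\,C(T,\mu^N)}{N}
  +C(T,\mu+\mu^N)\,[\mu^N-\mu]_1[\mu^N-\mu]_2\Big).
\end{multline*}
\end{theorem}

\begin{theorem}[Independent initial masses]\label{thm:iid}
Let $F$ satisfy \eqref{A0} and let $\mu\in\MC_4^+$ be a probability measure.
Start $M^N$ from $\mu^N=\frac1N\sum_{i=1}^N\delta_{X_i}$, where the $X_i$
are independent with law $\mu$. For $N\ge1$ and $t\le T$,
\[
  \big|\EE F(M^N_t)-F(\mu_t)\big|
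  \le c\,c_F\,\frac{\|\mu\|_4\,\|\mu\|_2\,e^{cT\|\mu\|_2}}{N}.
\]
\end{theorem}

By \eqref{eq:compare}, Theorem~\ref{thm:det} implies
\cite[Theorem~2.18]{BC}, where the exponent in $C(T,\nu)$ has an additional
factor $1+T\|\nu\|_0$. Theorem~\ref{thm:iid} implies
\cite[Theorem~2.19]{BC}, which assumes \eqref{A}, has
$\|\mu\|_{7+\varepsilon}$ in place of $\|\mu\|_4$, and has $T(1+T)$ in place
of $T$.

\begin{remark}
Assumption \eqref{A0} allows $F(\mu)=\Psi(\mu([x_\star,\infty)))$ with
$\Psi'$ Lipschitz. It also allows $F(\mu)=\brac{f,\mu}$ for every Borel $f$
with $|f|\le w$, so that $\|\EE M_t^N-\mu_t\|_1=O(1/N)$. Moreover, the proof
of Theorem~\ref{thm:iid} applies to any symmetric measurable kernel that
satisfies \eqref{eq:basic} for some continuous $w$.
\end{remark}

\subsection{Proof strategy}

Write $U_t=F\circ\varphi_t$, and let
\[
  R_t(\mu,\nu)=U_t(\nu)-U_t(\mu)-\brac{g_t^\mu,\nu-\mu}
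\]
be its Taylor remainder. The deterministic part of the proof is the
following estimate.

\begin{proposition}[Taylor estimate]\label{prop:taylor}
Let $\mu,\nu\in\MC_3^+$ and $t\le T$.
\begin{enumerate}
\item[(i)] Under \eqref{A0}, we have
$|g_t^\mu|_1\le c\,c_F(1+\|\mu\|_2)e^{cT\|\mu\|_2}$ and
\[
  |R_t(\mu,\nu)|\le c_F\,C(T,\mu+\nu)\,\|\nu-\mu\|_1\|\nu-\mu\|_2 .
\]
\item[(ii)] Under \eqref{A}, we have
$|R_t(\mu,\nu)|\le c_F\,C(T,\mu+\nu)\,[\nu-\mu]_1[\nu-\mu]_2$.
\end{enumerate}
\end{proposition}

Applying (i) to each coagulation bounds the dynamical error.

\begin{proposition}[Equal initial data]\label{prop:same}
Let $F$ satisfy \eqref{A0} and start $M^N$ from a configuration $\mu^N$. For
$t\le T$,
\[
  \big|\EE F(M_t^N)-U_t(\mu^N)\big|\le c_F\,\frac{\|\mu^N\|_3\,C(T,\mu^N)}{N}.
\]
\end{proposition}

Theorem~\ref{thm:det} is the sum of this bound and
Proposition~\ref{prop:taylor}(ii) with $\nu=\mu^N$. For
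Theorem~\ref{thm:iid}, we instead apply (i) to each sampled particle.

\section{The Smoluchowski flow and its derivative}\label{sec:flow}

\subsection{The backward equation}

The linearization of $Q$ at a positive measure $\rho$ acts on test functions
by
\[
  \Lambda_\rho f(x)=\int K(x,y)\Delta f(x,y)\rho(\dd y)
  =B_\rho f(x)-\lambda_\rho(x)f(x),
\]
where
\[
  B_\rho f(x)=\int K(x,y)\big(f(x+y)-f(y)\big)\rho(\dd y),
  \qquad
  \lambda_\rho(x)=\int K(x,y)\rho(\dd y)\ge0 .
\]
Fix $t\le T$ and a measurable family $(\rho_s)_{s\le t}$ of positive
measures with $\|\rho_s\|_2\le b_2$ and $\|\rho_s\|_3\le b_3$. For
$s\le r\le t$, define the killing factor
$H_{s,r}=\exp(-\int_s^r\lambda_{\rho_u}\dd u)$. For $p\in\{1,2\}$ and
$c_0=2$, we have
\begin{equation}\label{eq:two}
  |B_\rho f|_1\le c_0\|\rho\|_{p+1}|f|_p,
  \qquad
  |H_{s,r}f|_p\le c_0\,e^{(r-s)b_2}|f|_p .
\end{equation}
The first bound holds because, by \eqref{eq:basic}, the integrand of
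$B_\rho f(x)$ is at most $2|f|_p\,w(x)w(y)^{p+1}$ in absolute value. The
second is trivial, since $0<H_{s,r}\le1$. We leave room in it for
Section~\ref{sec:wass}.

\begin{lemma}\label{lem:backward}
If $|f|_2<\infty$, there is a jointly measurable family $(f_s)_{s\le t}$
such that, pointwise,
\begin{equation}\label{eq:backward}
  f_s=f+\int_s^t\Lambda_{\rho_r}f_r\dd r ,
\end{equation}
and
\begin{equation}\label{eq:backbound}
  |f_s|_1\le c\,e^{cTb_2}|f|_1,\qquad
  |f_s|_2\le c\,(1+Tb_3)\,e^{cTb_2}|f|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $f_s=\sum_{n\ge0}f_s^n$, where
\[
  f_s^0=H_{s,t}f,\qquad f_s^{n+1}=\int_s^tH_{s,r}B_{\rho_r}f_r^n\dd r .
\]
Let $p\in\{1,2\}$. By \eqref{eq:two}, $|f_s^0|_p\le c_0e^{(t-s)b_2}|f|_p$,
and by induction
\[
  |f_s^n|_p\le|f_s^n|_1\le
  c_0^{2n+1}\,b_{p+1}\,b_2^{\,n-1}\,\frac{(t-s)^n}{n!}\,e^{(t-s)b_2}|f|_p
  \qquad(n\ge1).
\]
So the series converges, and $|f_s|_p\le c(1+Tb_{p+1})e^{cTb_2}|f|_p$. This
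is \eqref{eq:backbound}, because $1+Tb_2\le e^{Tb_2}$. The sum satisfies
$f_s=H_{s,t}f+\int_s^tH_{s,r}B_{\rho_r}f_r\dd r$. For each fixed $x$, this
is the variation of constants formula for \eqref{eq:backward}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:taylor}(i)}

Put $\eta_s=\nu_s-\mu_s$ and $\sigma=\mu+\nu$. We will apply
Lemma~\ref{lem:backward} with $\rho_s=(\mu_s+\nu_s)/2$ and with
$\rho_s=\mu_s$. The bounds $b_2,b_3$ come from \eqref{eq:moments}. Since
$|\Delta f(x,y)|\le2|f|_p(w(x)^p+w(y)^p)$, we also have
\begin{equation}\label{eq:Q}
  \|Q(\eta)\|_p\le2\|\eta\|_1\|\eta\|_{p+1}
\end{equation}
for every signed measure $\eta\in\MC_{p+1}$.

\medskip\noindent\textbf{Step 1: duality.}
Let $(f_s)$ be given by Lemma~\ref{lem:backward}. Then
\[
  \brac{f,\mu_t}-\brac{f_0,\mu}
  =\int_0^t\big(\brac{f_s,Q(\mu_s)}-\brac{\Lambda_{\rho_s}f_s,\mu_s}\big)\dd s .
\]
Indeed, $|f_s|_2$ and $|\Lambda_{\rho_s}f_s|_3$ are bounded in $s$. The
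functions $f_s\one_{[\varepsilon,\infty)}$ are therefore bounded with
bounded time derivative, and for them the product rule follows from
\eqref{eq:SCE}, \eqref{eq:backward} and Fubini's theorem. As $\|\mu_s\|_3$
and $\|Q(\mu_s)\|_2$ are bounded, dominated convergence lets
$\varepsilon\to0$.

The same identity holds for $\nu$. By symmetry of $K\Delta f$,
\[
  \brac{f,Q(\nu_s)-Q(\mu_s)}
  =\brac{\Lambda_{(\mu_s+\nu_s)/2}f,\eta_s}
  =\brac{\Lambda_{\mu_s}f,\eta_s}+\brac{f,Q(\eta_s)} .
\]
Subtracting the identities for $\nu$ and $\mu$, we obtain
\begin{align}
  \brac{f,\eta_t}&=\brac{f_0,\eta_0}
  &&\text{if }\rho_s=(\mu_s+\nu_s)/2,\label{eq:mid}\\
  \brac{f,\eta_t}&=\brac{f_0,\eta_0}+\int_0^t\brac{f_s,Q(\eta_s)}\dd s
  &&\text{if }\rho_s=\mu_s.\label{eq:base}
\end{align}

\medskip\noindent\textbf{Step 2: stability.}
Take the supremum in \eqref{eq:mid} over $|f|_p\le1$. By
\eqref{eq:backbound}, for every $t\le T$,
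\begin{equation}\label{eq:stab}
  \|\eta_t\|_1\le c\,e^{cT\|\sigma\|_2}\|\eta_0\|_1,
  \qquad
  \|\eta_t\|_2\le c\,(1+T\|\sigma\|_3)\,e^{cT\|\sigma\|_2}\|\eta_0\|_2 .
\end{equation}

\medskip\noindent\textbf{Step 3: expansion.}
Now let $\rho_s=\mu_s$. Insert \eqref{eq:backbound}, \eqref{eq:Q} with
$p=1$, and \eqref{eq:stab} into \eqref{eq:base}:
\begin{equation}\label{eq:linear}
  |\brac{f,\eta_t}-\brac{f_0,\eta_0}|
  \le c\,T(1+T\|\sigma\|_3)\,e^{cT\|\sigma\|_2}\,|f|_1\|\eta_0\|_1\|\eta_0\|_2 .
\end{equation}
Here $f_0$ does not depend on $\nu$. With $\nu=\mu+\varepsilon\delta_z$,
this shows that $\varepsilon^{-1}\brac{f,\eta_t}\to f_0(z)$ uniformly over
$|f|_1\le1$. So the limit \eqref{eq:derivative} exists in $\MC_1$, and
$\brac{f,\delta\varphi_t(\mu;z)}=f_0(z)$.

Finally choose $f=\delta F(\mu_t)$. Then $g_t^\mu=f_0$, and
\eqref{eq:backbound} gives the bound on $g_t^\mu$. Moreover,
\begin{equation}\label{eq:split}
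  R_t(\mu,\nu)=\big(F(\nu_t)-F(\mu_t)-\brac{f,\eta_t}\big)
  +\big(\brac{f,\eta_t}-\brac{f_0,\eta_0}\big).
\end{equation}
Both terms are at most $c_FC(T,\sigma)\|\eta_0\|_1\|\eta_0\|_2$ in absolute
value: the first by \eqref{eq:F2} and \eqref{eq:stab}, the second by
\eqref{eq:linear}.\qed

\section{Wasserstein regularity}\label{sec:wass}

To repeat this argument in Wasserstein norms, we only need the analogues of
\eqref{eq:two} and \eqref{eq:Q}. The first two rest on the inequality
$K(x,y)a(x+y)\le2a(x)a(y)$ and on the boundedness of $u^je^{-u}$ for
$u\ge0$, both of which are also used in \cite{BC}.

We note first that a bound on $|f|_{p,k}$ amounts to pointwise bounds on
$f,\dots,f^{(k-1)}$ and on the increments of $f^{(k-1)}$. Hence the triangle
inequality for $|\cdot|_{p,k}$ extends to series and to pointwise integrals
over a parameter.

\begin{lemma}\label{lem:smooth}
Let $p,k\in\{1,2\}$, $\rho\in\MC_3^+$, $\eta\in\MC_2$ and $\gamma\ge0$. Then
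\begin{enumerate}
\item[(a)] $|B_\rho f|_{1,k}\le c\,\|\rho\|_{p+1}|f|_{p,k}$,
\item[(b)] $|e^{-\gamma a}f|_{p,k}\le c\,(1+\gamma)|f|_{p,k}$,
\item[(c)] $|\brac{f,Q(\eta)}|\le c\,|f|_{1,2}\,[\eta]_1[\eta]_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, normalize the norm of $f$ on the right to be $1$. The
operators $D_j=x^j\partial_x^j$ obey the Leibniz rule, and $|D_ja|\le ca$.
Below, $1\le j\le k$.

(a) Fix $y$ and put $u(x)=f(x+y)-f(y)$. Since $x\le x+y$,
\[
  |u|\le2w(y)^p,\qquad |D_ju|\le a(x+y)w(y)^{p-1}\le w(y)^p .
\]
Also $|D_jK|\le ca(x)$ and $K(x,y)a(x+y)\le2a(x)a(y)$. The Leibniz rule
gives $|D_j(Ku)|\le c\,a(x)w(y)^p$, while $|Ku|\le2w(x)w(y)^{p+1}$. Thus
$|K(\cdot,y)u|_{1,k}\le c\,w(y)^{p+1}$, and we integrate against
$\rho(\dd y)$.

(b) The function $D_je^{-\gamma a}$ is $e^{-\gamma a}$ times a polynomial in
$\gamma a$ with no constant term. Hence
\[
  |D_je^{-\gamma a}|\le c\min\{1,\gamma a\}\le c\,(1+\gamma)\,a/w ,
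\]
and the Leibniz rule gives (b).

(c) By symmetry, $\brac{f,Q(\eta)}=\brac{av,\eta}$, where
$v(x)=\brac{\Delta f(x,\cdot),\eta}$. Differentiating under the integral,
\[
  xv'(x)=\brac{xf'(x+\cdot)-xf'(x),\eta}.
\]
As functions of $y$, each of $f(y)$, $f(x+y)$ and $xf'(x+y)$ has
$|\cdot|_{1,1}$-norm at most $1$. Indeed, $|yf'(x+y)|$, $|xf'(x+y)|$ and
$|xyf''(x+y)|$ are all at most $a(x+y)\le a(y)$. The constants $f(x)$ and
$xf'(x)$ have norms at most $w(x)$ and $a(x)$. Therefore $|v|\le3w[\eta]_1$
and $|xv'|\le w[\eta]_1$. It follows that $|av|_{2,1}\le c[\eta]_1$, which
proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:taylor}(ii)]
Since $\lambda_\rho=\|\rho\|_0\,a+\brac{a,\rho}$, the factor $H_{s,r}$ is a
constant in $(0,1]$ times $e^{-\gamma a}$, with $0\le\gamma\le(r-s)b_2$. By
(a) and (b), the bounds \eqref{eq:two} thus hold for the norms
$|\cdot|_{p,k}$, with a larger $c_0$. The estimate of the series in
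Lemma~\ref{lem:backward} used only \eqref{eq:two}, the triangle inequality
and $|\cdot|_2\le|\cdot|_1$. So the same functions $f_s$ satisfy, for
$k\in\{1,2\}$,
\[
  |f_s|_{1,k}\le c\,e^{cTb_2}|f|_{1,k},\qquad
  |f_s|_{2,k}\le c\,(1+Tb_3)\,e^{cTb_2}|f|_{2,k}.
\]
With $k=1$, identity \eqref{eq:mid} gives
\[
  [\eta_t]_1\le c\,e^{cT\|\sigma\|_2}[\eta_0]_1,\qquad
  [\eta_t]_2\le c\,(1+T\|\sigma\|_3)\,e^{cT\|\sigma\|_2}[\eta_0]_2 .
\]
With $k=2$, identity \eqref{eq:base} and (c) then give
\[
  |\brac{f,\eta_t}-\brac{f_0,\eta_0}|
  \le c\,T(1+T\|\sigma\|_3)\,e^{cT\|\sigma\|_2}\,|f|_{1,2}\,[\eta_0]_1[\eta_0]_2 .
\]
Under \eqref{A}, this bounds the second term of \eqref{eq:split} as
required. The first term is at most $c_F(1+\|\sigma\|_2)[\eta_t]_1^2$ in
absolute value, and $[\eta_0]_1\le[\eta_0]_2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

It remains to prove Proposition~\ref{prop:same}, which completes
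Theorem~\ref{thm:det}, and Theorem~\ref{thm:iid}. Only part (i) of
Proposition~\ref{prop:taylor} is used.

\subsection{Proof of Proposition \ref{prop:same}}

Let $m=\frac1N\sum_i\delta_{x_i}$ be one of the finitely many configurations
reachable from $\mu^N$. By \eqref{eq:SCE} and \eqref{eq:Q},
$\|\varphi_\varepsilon(m)-m\|_2=O(\varepsilon)$. By \eqref{eq:basic},
$\|Q(\nu)-Q(m)\|_1\le c\|\nu+m\|_2\|\nu-m\|_2$. Hence
$\varphi_\varepsilon(m)=m+\varepsilon Q(m)+O(\varepsilon^2)$ in $\MC_1$, and
Proposition~\ref{prop:taylor}(i) gives, uniformly in $s\le T$,
\[
  U_{s+\varepsilon}(m)=U_s(\varphi_\varepsilon(m))
  =U_s(m)+\varepsilon\brac{g_s^m,Q(m)}+O(\varepsilon^2).
\]
Thus $s\mapsto U_s(m)$ is Lipschitz, with derivative $\brac{g_s^m,Q(m)}$
almost everywhere. Differentiating $s\mapsto\EE U_{t-s}(M_s^N)$, which is a
finite sum over states, we get
\begin{equation}\label{eq:dynkin}
  \EE F(M_t^N)-U_t(\mu^N)=\int_0^t\EE\,\mathcal E_{t-s}(M_s^N)\dd s,
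  \qquad
  \mathcal E_s(m)=L^NU_s(m)-\brac{g_s^m,Q(m)}.
\end{equation}
Now $Q(m)=\frac1{2N}\sum_{i,j}K(x_i,x_j)h_{ij}$, with the diagonal included.
So the first-order terms cancel off the diagonal:
\[
  \mathcal E_s(m)=\sum_{i<j}\frac{K(x_i,x_j)}{N}R_s(m,m+h_{ij})
  -\sum_i\frac{K(x_i,x_i)}{2N}\brac{g_s^m,h_{ii}} .
\]
Recall that $\|m\|_p\le\|\mu^N\|_p$. Since $\|h_{ii}\|_1\le3w(x_i)/N$, the
second sum is at most $2|g_s^m|_1\|m\|_3/N$ in absolute value. By the bound
on $g_s^m$, it contributes at most $c_FC(T,\mu^N)\|\mu^N\|_3/N$ to
\eqref{eq:dynkin}.

For the first sum, let $V(m)=\|m\|_3$. By \eqref{eq:basic},
\[
  \|h_{ij}\|_1\|h_{ij}\|_2\le\frac9{N^2}\max\{w(x_i),w(x_j)\}^3
  \le\frac9N\big(V(m)-V(m+h_{ij})\big).
\]
By Proposition~\ref{prop:taylor}(i), the first sum is therefore at most
$c_FC(T,\mu^N)(-L^NV(m))/N$ in absolute value. The proof is complete,
because
\[
  \int_0^t\EE\big[-L^NV(M_s^N)\big]\dd s=V(\mu^N)-\EE V(M_t^N)\le\|\mu^N\|_3 .
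  \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:iid}}

Put $b=\|\mu\|_2\ge1$ and $\sigma=\mu+\mu^N$. Let $\Gamma$ denote any
constant of the form $c\,c_F\,b\,e^{cTb}$. We must show that
$|\EE Y|\le\Gamma\|\mu\|_4/N$, where
\[
  Y=\EE\big[F(M_t^N)\mid X_1,\dots,X_N\big]-F(\mu_t).
\]
For $0\le k\le N$, define
\[
  S_k=\frac1N\sum_{i\le k}\delta_{X_i}+\Big(1-\frac kN\Big)\mu,
  \qquad
  \Omega_k=\Big\{\frac1N\sum_{i\le k}w(X_i)^2\le2b\Big\}.
\]
Then $S_0=\mu$, $S_N=\mu^N$ and $0\le S_k\le\sigma$. The steps
$h_k=S_k-S_{k-1}=(\delta_{X_k}-\mu)/N$ are independent and centered. The
events $\Omega_k$ decrease. On $\Omega_k$ we have $\|S_k\|_2\le3b$, hence
$|g_t^{S_k}|_1\le\Gamma$. Consequently
\[
  Z=\sum_{k=1}^N\one_{\Omega_{k-1}}\brac{g_t^{S_{k-1}},h_k}
\]
is a sum of martingale differences, with $\EE Z=0$ and
$\EE Z^2\le\Gamma^2b/N$. It suffices to bound $\EE|Y-Z|$.

\medskip\noindent\textbf{On $\Omega_N$.}
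All the indicators in $Z$ equal $1$, so telescoping gives
\[
  Y-Z=\Big(\EE\big[F(M_t^N)\mid X_1,\dots,X_N\big]-U_t(\mu^N)\Big)
  +\sum_{k=1}^NR_t(S_{k-1},S_k).
\]
By \eqref{eq:holder},
\[
  \sum_{k=1}^N\|h_k\|_1\|h_k\|_2\le\frac2N\sum_{k=1}^N\|h_k\|_3\le\frac2N\|\sigma\|_3 .
\]
Propositions~\ref{prop:taylor}(i) and~\ref{prop:same} thus give
$|Y-Z|\le c_FC(T,\sigma)\|\sigma\|_3/N$. Here $\|\sigma\|_2\le3b$, so
\eqref{eq:holder} yields
$(1+T\|\sigma\|_3)\|\sigma\|_3\le(1+3Tb)\|\sigma\|_4$. The factors $1+T$ and
$1+3Tb$ are absorbed by $e^{cTb}$, and $\EE\|\sigma\|_4=2\|\mu\|_4$. Hence
\[
  \EE\big[|Y-Z|\one_{\Omega_N}\big]\le\Gamma\|\mu\|_4/N .
\]

\medskip\noindent\textbf{Off $\Omega_N$.}
Let $\xi=\|\mu^N\|_2-b$. It is an average of $N$ independent centered
variables, so $\EE\xi^2\le\|\mu\|_4/N$. Off $\Omega_N$ we have $\xi>b\ge1$
and $\|\sigma\|_2\le3\xi$. Since moments decrease along both dynamics,
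\eqref{eq:F1} gives $|Y|\le c_F(1+\|\sigma\|_2)\|\sigma\|_2\le12c_F\xi^2$
there. By the Cauchy--Schwarz inequality and $b\le\|\mu\|_4$,
\[
  \EE\big[|Y-Z|\one_{\Omega_N^c}\big]
  \le12c_F\,\EE\xi^2+\EE|Z\xi|
  \le\Gamma\|\mu\|_4/N .
\]
Adding the two bounds proves the theorem.\qed

\end{document}
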